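\documentclass[preprint,amssymb,nofootinbib,aps]{revtex4}
\usepackage{array,amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\Large Fluid content and local rigidity of the\\
Alcubierre and Nat\'ario warp drive spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Dust at rest relative to the Eulerian observers is known to
reduce the Alcubierre metric to a vacuum solution governed by the
Burgers equation. We prove that the same happens for every perfect
fluid, whatever its velocity, equation of state or sign of energy. We
then treat the whole Nat\'ario class, with three arbitrary shift
components and no symmetry or fall-off condition. A stationary or
time-periodic bubble with a flat cabin cannot be produced by dust of
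any velocity and sign, nor by any matter obeying the null energy
condition. A stationary one cannot be produced by any perfect fluid.
For general time dependence with uniform spatial bounds, dust bubbles
and bubbles obeying the null energy condition disperse, the
time-averaged shift decaying as a power of the elapsed time. For
stationary or periodic fields obeying the null energy condition, one
comoving passenger in vacuum already forces flatness. Finally, rigid
Alcubierre bubbles of arbitrary shape contain regions where the source
has no rest frame.
\end{abstract}

\maketitle

\section{Introduction}

A warp drive is a spacetime in which the shift vector carries a flat or
nearly flat region, the cabin, past distant observers. Alcubierre
\cite{Alc} used a shift with one component. Nat\'ario \cite{Nat}
allowed three, keeping the unit lapse and the flat spatial slices.
These metrics are written down before their sources are known, so one
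has to ask what matter can produce them.

Santos-Pereira, Abreu and Ribeiro \cite{SAR20} answered this question
for the Alcubierre metric and dust at rest relative to the Eulerian
observers. The density must vanish, and the shift obeys a Burgers
equation. They later studied fluids with pressure \cite{SAR21}, and
Abell\'an, Bol\'ivar and Vasilev \cite{ABV23} studied anisotropic
matter. Buchert and Frackowiak \cite{BF} included a cosmological
constant and found that neither dust nor a perfect fluid supports
Alcubierre's profile. Their matter also moves orthogonally to the
slices. They proposed tilted flows as the next step, and Barzegar,
Buchert and Vigneron \cite{BBV} list the absence of tilt among the
basic restrictions of current models.

Other results concern the null energy condition (NEC). Lobo and Visser
\cite{LV} showed that the Alcubierre bubble violates it at every speed.
Santiago, Schuster and Visser \cite{SSV} extended this to the Nat\'ario
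class under subsidiary conditions on the localization of the warp
field. Their argument is global and does not say where the violation
occurs \cite{ADM}. Local obstructions for this class are known in
static spherical symmetry. There the weak energy condition makes the
density decrease outwards \cite{EH}, so that a regular nonflat solution
has a de Sitter core \cite{Dym}. Bol\'ivar, Abell\'an and Vasilev
\cite{BAV26} recently established the corresponding obstruction to
static spherical hollow cores at unit lapse. Concerning the algebraic
type of the source, Le \cite{Le} gave pointwise criteria and
numerically detected regions of Hawking--Ellis type IV for particular
Alcubierre and Nat\'ario profiles.

In this paper we prove four theorems.
\begin{enumerate}
\item The conclusion of Ref.\ \cite{SAR20} holds locally for every
perfect fluid, tilted or not, exotic or not.
\item In the whole Nat\'ario class, the time-averaged shift on any
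compact set is bounded by a power of the sum of its size in the cabin,
the averaged NEC violation and the inverse of the elapsed time. The
NEC term can be dropped for arbitrary dust and for wide classes of
perfect fluids. This is the main result. It excludes persistent bubbles
without the localization assumed in Ref.\ \cite{SSV} or the symmetry
assumed in Ref.\ \cite{BAV26}. It also covers exotic fluids, about
which a violation of the NEC says nothing.
\item The de Sitter core property holds without any symmetry, for
stationary or periodic shifts obeying the NEC.
\item Type IV regions occur for rigid Alcubierre bubbles of arbitrary
shape, and for rigid zero-expansion bubbles with a flat cabin.
\end{enumerate}
The main step is to write the Ricci tensor as a double divergence of an
expression quadratic in the shift, plus a time derivative and terms
controlled by the momentum constraint. Carleman's method of weighted
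estimates \cite{Car} then applies.

Sec.\ II describes the geometry. Sec.\ III gives the curvature and the
conditions on the matter. Sec.\ IV states and proves the theorems, and
Sec.\ V discusses their limits. Appendix I proves the weighted
inequality that we use.

\section{Warp drive geometry}

\subsection{The Nat\'ario class}

We consider the metrics
\begin{equation}
ds^2=-dt^2+\delta_{ij}\,(dx^i-X^i dt)(dx^j-X^j dt),
\label{metric}
\end{equation}
and call $X(t,x)$ the shift. The Alcubierre metric is the case
$X=(\beta,0,0)$, with $\beta(t,x,y,z)$ arbitrary. All fields are
smooth. Components refer to the orthonormal frame
\begin{equation}
e_0=D=\partial_t+X^i\partial_i,\qquad e_i=\partial_i,
\end{equation}
where $e_0$ is the velocity of the Eulerian observers. The indices
$a,b$ run from 0 to 3, the indices $i,j,k,l$ from 1 to 3, and $A,B$
over $2,3$. Spatial norms and derivatives are Euclidean. We write
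\begin{equation}
\Theta_{ij}=\partial_{(i}X_{j)},\quad
\Omega_{ij}=\partial_{[i}X_{j]},\quad
\theta=\dv X,\quad \omega=\curl X,
\end{equation}
and denote the trace-free part of $\Theta$ by $\Sigma$.

\subsection{The frame of the cabin}

A time-dependent rigid motion $x=O(t)x'+x_s(t)$ preserves the form
\eqref{metric} and replaces the shift by
\begin{equation}
X'=O^{T}\big(X-\dot O x'-\dot x_s\big).
\label{rigid}
\end{equation}
We use this freedom to follow the bubble. For example,
$\beta=v_s(t)f(x-x_s(t),y,z)$ with $v_s=\dot x_s$ becomes
$X=v_s(t)(f-1)e_1$.

A \emph{flat cabin} is a fixed nonempty open set on which $X=0$ at all
times. The \emph{inner wall} is the boundary of the largest such set.
A bubble is \emph{stationary} or \emph{periodic} if $X$ has that
property as a function of $t$. It is \emph{rigid} if $X=v_s(t)Y(x)$. A
bubble of fixed shape moving at constant velocity, subluminal or
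superluminal, is stationary in this sense.

\section{The Einstein tensor}

\subsection{Curvature components}

For unit lapse and flat slices, the $3+1$ equations \cite{Gou,SSV} give
\begin{align}
R_{00}&=-D\theta-|\Theta|^2,\label{r00}\\
R_{0i}&=J_i,\qquad J=\tfrac12(\Delta X-\nabla\theta)
=-\tfrac12\curl\omega,\label{r0i}\\
R_{ij}&=D\Theta_{ij}+\theta\,\Theta_{ij}
+(\Omega\Theta-\Theta\Omega)_{ij}.\label{rij}
\end{align}
Put $N_{ij}=R_{ij}+R_{00}\delta_{ij}=G_{ij}+G_{00}\delta_{ij}$. Then
\begin{equation}
G_{00}=\tfrac12(R_{00}+R_{ii})=\tfrac12(\theta^2-|\Theta|^2),
\qquad \tr N=-2D\theta-3|\Sigma|^2.
\label{traces}
\end{equation}
The second identity underlies the argument of Ref.\ \cite{SSV}.

For the Alcubierre metric, let $\beta_A=\partial_A\beta$,
$q=\beta_A\beta_A$ and $Q=\partial_x(\beta_t+\beta\beta_x)$.
Eqs.\ \eqref{r00}--\eqref{rij} become\footnote{These formulas give
$G_{22}-G_{33}=\frac12(\beta_y^2-\beta_z^2)$, as rotational covariance
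requires when $G_{23}=\frac12\beta_y\beta_z$. The opposite sign is
printed in Ref.\ \cite{SAR20}, with no effect on its result.}
\begin{equation}
\begin{gathered}
R_{00}=-Q-\tfrac12q,\qquad R_{11}=Q-\tfrac12q,\qquad
R_{AB}=\tfrac12\beta_A\beta_B,\\
R_{01}=\tfrac12\partial_A\beta_A,\qquad
R_{0A}=-\tfrac12\partial_x\beta_A,\qquad
R_{1A}=\tfrac12D\beta_A+\beta_x\beta_A.
\end{gathered}
\label{alc}
\end{equation}

\subsection{Divergence form}

\begin{lemma}\label{divform}
Every metric \eqref{metric} satisfies
\begin{align}
R_{00}&=-\partial_t\theta-\tfrac12\Delta|X|^2+2X\cdot J
+\tfrac12|\omega|^2,\label{d00}\\
R_{ij}&=\partial_t\Theta_{ij}+\partial_k\partial_{(i}(X_{j)}X_k)
-\tfrac12\Delta(X_iX_j)+2X_{(i}J_{j)}
+\tfrac12\big(|\omega|^2\delta_{ij}-\omega_i\omega_j\big).\label{dij}
\end{align}
In particular,
\begin{equation}
\tr N=-2\partial_t\theta+\partial_i\partial_j(X_iX_j)-2\Delta|X|^2
+8X\cdot J+\tfrac52|\omega|^2.
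\label{dtr}
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_iX_j=\Theta_{ij}+\Omega_{ij}$, the product rule gives
\begin{align*}
\partial_k\partial_{(i}(X_{j)}X_k)&=X_{(i}\partial_{j)}\theta
+X\cdot\nabla\Theta_{ij}+(\theta\Theta+\Theta^2+\Omega^2)_{ij},\\
\tfrac12\Delta(X_iX_j)&=X_{(i}\Delta X_{j)}
+(\Theta^2-\Omega^2+\Theta\Omega-\Omega\Theta)_{ij}.
\end{align*}
We also have $4(\Omega^2)_{ij}=\omega_i\omega_j-|\omega|^2\delta_{ij}$
and $\Delta X-\nabla\theta=2J$. Subtracting the second line from the
first and comparing with Eq.\ \eqref{rij} gives Eq.\ \eqref{dij}. The
trace of the second line, inserted in Eq.\ \eqref{r00}, gives
Eq.\ \eqref{d00}.
\end{proof}

\subsection{Energy conditions and fluids}

The field equations are $G_{ab}=8\pi T_{ab}$, with any cosmological
constant included in $T_{ab}$. For a spatial unit vector $e$, the
vector $e_0+e$ is null and
$8\pi T(e_0+e,e_0+e)=N(e,e)+2J\cdot e$. We measure the violation of the
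NEC by
\begin{equation}
\nu=\max\Big\{0,\,-\min_{|e|=1}\big(N(e,e)+2J\cdot e\big)\Big\}.
\end{equation}
Thus the NEC is the statement $\nu=0$. Summing over an orthonormal
basis whose first vector is opposite to $J$, we obtain
\begin{equation}
\tr N+3\nu\ge 2|J|.
\label{nec}
\end{equation}

A perfect fluid has $T_{ab}=(\mu+p)u_au_b+pg_{ab}$, where
$u=\gamma(e_0+v)$ and $\gamma=(1-|v|^2)^{-1/2}$. It is \emph{tilted} if
$v\ne0$. No sign is imposed on $\mu$ or $p$. With
$\kappa=8\pi\gamma^2(\mu+p)$, the field equations give
\begin{equation}
N_{ij}=\kappa(\delta_{ij}+v_iv_j),\qquad J=-\kappa v.
\label{fluid}
\end{equation}
A cosmological constant changes neither $\kappa$ nor $v$.

\section{Matter content of warp bubbles}

\subsection{Perfect fluids in the Alcubierre metric}

\begin{theorem}\label{thm1}
Suppose that the Alcubierre metric solves the Einstein equations on an
open set, with an arbitrary perfect fluid as source. Then the metric is
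flat there, and locally
\begin{equation}
\beta=\beta(t,x),\qquad \beta_t+\beta\beta_x=h(t)
\label{burgers}
\end{equation}
for some function $h$. Conversely, Eq.\ \eqref{burgers} gives a flat
metric.
\end{theorem}

\begin{proof}
Suppose that $q>0$ on an open set. Eqs.\ \eqref{alc} and \eqref{fluid}
give $\kappa(1+v_1^2)=N_{11}=-q$, so $\kappa<0$. This is the NEC
violation of Ref.\ \cite{LV}, and it remains to exclude exotic fluids.

The $2\times2$ matrices $\frac12\beta_A\beta_B$ and $\kappa v_Av_B$
differ by a multiple of the identity. Since $\kappa<0$, the vector
$(v_A)$ is nonzero and orthogonal to $(\beta_A)$. As
$R_{0A}=-\kappa v_A$ and $R_{1A}=\kappa v_1v_A$, we have
$\beta_AR_{0A}=\beta_AR_{1A}=0$. By Eq.\ \eqref{alc} this means
\begin{equation}
\partial_xq=0,\qquad \partial_tq+4\beta_xq=0.
\end{equation}
Differentiating the second equation in $x$ gives $\beta_{xx}=0$. Hence
\[
0=\partial_x^2q=2(\partial_x\beta_A)(\partial_x\beta_A).
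\]
So $R_{0A}=0$, which contradicts $\kappa v_A\neq0$.

Therefore $q\equiv0$ and $R_{ab}=\mathrm{diag}(-Q,Q,0,0)$. Now $J=0$
gives $\kappa v=0$, so $N_{ij}$ is isotropic and $Q=0$. This is
Eq.\ \eqref{burgers}. When it holds, the metric is the product of a
Euclidean plane and a two-dimensional Ricci-flat metric, and so it is
flat.
\end{proof}

The proof does not use $|v|<1$, so it also covers null dust. Since the
metric is flat, the steepening of a Burgers wave describes the focusing
of Eulerian observers in Minkowski space.

\subsection{Bubbles in the Nat\'ario class}

Theorem \ref{thm1} is false for three-component shifts, since the
spatially flat Friedmann models have $X=H(t)x$. We show instead that a
shift which stays small in a cabin cannot stay large elsewhere.

Let $U\subset\mathbb R^3$ be bounded, open and connected. Let $X$ be
defined on $[0,T]\times U$, with
\begin{equation}
|X|+|\nabla X|+|\nabla^2X|\le M.
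\label{bound}
\end{equation}
No bound is placed on time derivatives. For $V\subset U$ put
\begin{equation}
\langle f\rangle_V=\frac1T\int_0^T\!\!\int_Vf\,d^3x\,dt,\qquad
m(V)=\big\langle|X|^2+|\omega|^2\big\rangle_V.
\end{equation}
We distinguish five cases. In Cases 1--4 the source is a perfect fluid
with $|v|\le v_0<1$. In Case 0 we set $v_0=0$.
\begin{description}[align=left]
\item[Case 0:] The source is arbitrary.
\item[Case 1:] $p=w\mu$ with a function $w\ge-1$, and $w$ and $v$ obey
the bound \eqref{bound}. The density may change sign. Dust is $w=0$.
\item[Case 2:] $\mu+p\le0$.
\item[Case 3:] $X$ is stationary and $v$ obeys the bound \eqref{bound}.
\item[Case 4:] $v=0$.
\end{description}
Fluids with $\mu+p\ge0$ belong to Case 0 with $\nu=0$.

\begin{theorem}\label{thm2}
Let $B\subset U$ be a ball and let $K\subset U$ be compact. There are
constants $C,\alpha>0$, depending only on $U,B,K,M,v_0$, such that
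\begin{equation}
m(K)\le C\big(m(B)+\varepsilon\big)^{\alpha},\qquad
\varepsilon=\begin{cases}
T^{-1}+\langle\nu\rangle_U&\text{in Case 0},\\
T^{-1}&\text{in Cases 1--4}.
\end{cases}
\label{main}
\end{equation}
If $X(T,\cdot)=X(0,\cdot)$, the term $T^{-1}$ may be omitted.
\end{theorem}

\begin{proof}
Take any point of $U$ as origin, and write $r=|x|$, $n=x/r$ and
$B_s=\{r<s\}$. Split vectors as $X=X_nn+X_\perp$. Let
$0<\rho\le d\le\frac14$ with $B_{4d}\subset U$. In Steps 1--3 the
positive constants $c$ and $C$ depend only on $M$ and $v_0$.

\emph{Step 1: a combination of the field equations.} Put
$b_0=(7+v_0^2)/2<4$ and
\begin{equation}
S=\tr N-b\,N(n,n)+a\,G_{00}.
\end{equation}
Let $\tilde S=S+3\nu$ in Case 0 and $\tilde S=S$ otherwise. We choose
functions $a(t,x)\ge0$ and $0\le b(x)\le b_0$, with
$|\nabla^ja|+|\nabla^jb|\le Cr^{-j}$ for $j=0,1,2$, such that
\begin{equation}
\tilde S\ge0,\qquad
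|J|^2\le C\big(\tilde S+|X|^2+|\nabla X|^4\big).
\label{step1}
\end{equation}
Note that $|J|\le C$ by Eqs.\ \eqref{r0i} and \eqref{bound}. For a
fluid, Eq.\ \eqref{fluid} gives $|J|\le|\kappa|$ and
\[
S=\kappa\xi+aG_{00},\qquad \xi=3+|v|^2-b(1+v_n^2).
\]
If $b=b_0$, then $\xi\le-\frac12(1-v_0^2)$.

In Case 0 take $a=b=0$. Then Eq.\ \eqref{nec} gives $\tilde S\ge2|J|$,
and Eq.\ \eqref{step1} follows.

In Case 1 we have $G_{00}=8\pi\gamma^2\mu(1+w|v|^2)$. Hence
$\kappa=\eta G_{00}$ with $\eta=(1+w)/(1+w|v|^2)\ge0$, where the
denominator is at least $1-v_0^2$. Take $b=b_0$ and $a=-\eta\xi\ge0$.
Then $S=0$, and $|J|\le C|G_{00}|\le C|\nabla X|^2$ by
Eq.\ \eqref{traces}.

In Case 2 take $a=0$ and $b=b_0$. Since $\kappa\le0$, we get
$S\ge\frac12(1-v_0^2)|J|$.

In Cases 3 and 4 take $a=0$ and $b=(3+|v|^2)/(1+v_n^2)$, so that $S=0$.
In Case 3 the curvature components do not depend on $t$. We may
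therefore use the fluid variables of the slice $t=0$ at all times, and
$b$ is independent of $t$. Eq.\ \eqref{traces} gives
$|J|\le\frac13|\tr N|\le C(|X|+|\nabla X|^2)$. In Case 4 we have $b=3$
and $J=0$.

\emph{Step 2: integration against a weight.} Choose a radial cutoff
$0\le\chi\le1$, compactly supported in $\rho/2<r<4d$ and equal to 1 for
$\rho\le r\le3d$, with $|\nabla^j\chi|\le Cr^{-j}$ for $j=1,2$. Let $Z$
be the union of the shells $\rho/2<r<\rho$ and $3d<r<4d$. For an even
integer $\tau\ge2$ define
\begin{equation}
\begin{gathered}
\psi=\chi^2r^{-\tau},\qquad [f]=\langle\psi f\rangle_U,\qquad
I=\big[r^{-2}|X|^2\big],\\
\mathcal E=\tau^2\big\langle r^{-\tau-2}(|X|^2+|\omega|^2)\big\rangle_Z
+(2/\rho)^\tau\varepsilon.
\end{gathered}
\end{equation}
We have $S=P_{ij}R_{ij}+P_0R_{00}$, where
\[
P_{ij}=(1+\tfrac a2)\delta_{ij}-b\,n_in_j,\qquad P_0=3-b+\tfrac a2.
\]
Inserting Lemma \ref{divform} in $[S]$ produces three kinds of terms.

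In the terms with a time derivative, $a$ cancels. Since $b$ is
independent of $t$, their sum is
$\partial_t\big((b-2)\theta-b\,\Theta(n,n)\big)$. Its contribution is
at most $C(2/\rho)^\tau/T$, and is zero if $X(T,\cdot)=X(0,\cdot)$.

The terms containing $J$ or $\omega$ contribute at most
$C\big[|X||J|+|\omega|^2\big]$.

After two integrations by parts, the remaining terms give
\[
\Big\langle X_jX_k\,\partial_k\partial_i(\psi P_{ij})
-\tfrac12X_iX_j\,\Delta(\psi P_{ij})
-\tfrac12|X|^2\Delta(\psi P_0)\Big\rangle_U.
\]
On $Z$ the integrand is bounded by $C\tau^2r^{-\tau-2}|X|^2$. For
$\rho\le r\le3d$, each coefficient $P$ satisfies
$\partial_k\partial_l(\psi P)=r^{-\tau-2}\big(\tau^2n_kn_lP+O(\tau)\big)$.
The factor multiplying $\tau^2r^{-\tau-2}$ is therefore
\begin{equation}
X_nP_{ij}n_iX_j-\tfrac12P_{ij}X_iX_j-\tfrac12P_0|X|^2
=-X_n^2-\tfrac12(4-b+a)|X_\perp|^2\le-c|X|^2.
\label{sign}
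\end{equation}
For large $\tau$ this negative term absorbs the $O(\tau)$ remainder. In
Case 0 we also have $[\nu]\le\mathcal E$. Thus
\begin{equation}
[\tilde S]+c\tau^2I\le
C\Big(\big[|X||J|\big]+\big[|\omega|^2\big]+\mathcal E\Big).
\label{step2}
\end{equation}

\emph{Step 3: the vorticity and the momentum.} Apply
Lemma \ref{carleman} of Appendix I to $\chi\omega$ on each slice. Since
$\dv\omega=0$ and $\curl\omega=-2J$, we get
$[|\omega|^2]\le C([r^2|J|^2]+\mathcal E)$. Also
$|X||J|\le r^{-2}|X|^2+r^2|J|^2$. For $\tau\ge\tau_0(M,v_0)$,
Eq.\ \eqref{step2} then yields
\begin{equation}
[\tilde S]+\tau^2I+\big[|\omega|^2\big]
\le C\Big(\big[r^2|J|^2\big]+\mathcal E\Big).
\label{step3}
\end{equation}

To estimate the right side, put $\phi=r^2\psi$. Then
$\phi+|\nabla\phi|\le C\tau\phi^{1/2}r^{-\tau/2}$. Using the bound
\eqref{bound}, we find on each slice
\[
\int\phi|\nabla X|^4
=-\int X_j\,\partial_i\big(\phi|\nabla X|^2\partial_iX_j\big)
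\le C\tau\int\phi^{1/2}|\nabla X|^2\;r^{-\tau/2}|X|.
\]
The Cauchy--Schwarz inequality gives
$\int\phi|\nabla X|^4\le C\tau^2\int_{\mathrm{supp}\,\chi}r^{-\tau}|X|^2$.
Hence $[r^2|\nabla X|^4]\le C(d^2\tau^2I+\mathcal E)$. Together with
Eq.\ \eqref{step1}, this shows that
\[
\big[r^2|J|^2\big]\le Cd^2\big([\tilde S]+\tau^2I\big)+C\mathcal E.
\]
For $d\le d_0(M,v_0)$ the first term is absorbed by the left side of
Eq.\ \eqref{step3}. Since $\tilde S\ge0$ and $r\le1$, we conclude that
\begin{equation}
\big[|X|^2+|\omega|^2\big]\le C\mathcal E
\qquad(\rho\le d\le d_0,\quad\tau\ge\tau_0\text{ even}).
\label{local}
\end{equation}

\emph{Step 4: propagation.} Take $\rho=d$ and put
$\delta=m(B_d)+\varepsilon$. For $d\le r\le2d$ we have
$\psi\ge(2d)^{-\tau}$. Eqs.\ \eqref{local} and \eqref{bound} give
\[
m(B_{2d})\le C_d\,\tau^2\big(4^\tau\delta+(2/3)^\tau\big)
\le C_d'\big((5/4)^{8\tau}\delta+(4/5)^\tau\big).
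\]
For small $\delta>0$, choose the least even $\tau$ with
$(5/4)^{9\tau}\ge1/\delta$. This yields
\begin{equation}
m(B_{2d})\le C_d''\big(m(B_d)+\varepsilon\big)^{1/9}.
\label{balls}
\end{equation}
If $\delta=0$, let $\tau\to\infty$ instead. If $\delta$ is not small,
Eq.\ \eqref{balls} follows from the bound \eqref{bound}.

Finally, choose a compact connected set $K'\subset U$ containing $K$
and the center of $B$. Take $d\le d_0$ smaller than the radius of $B$,
with $4d<\mathrm{dist}(K',\partial U)$. Finitely many balls of radius
$d$ centered in $K'$ cover $K$. Each center is joined to that of $B$ by
a finite chain of points $x_j\in K'$ with $|x_{j+1}-x_j|\le d$. Then
$B_d(x_{j+1})\subset B_{2d}(x_j)$. We may assume
$m(B)+\varepsilon\le1$, and iterating Eq.\ \eqref{balls} along the
chains gives Eq.\ \eqref{main}.
\end{proof}

\begin{corollary}\label{cor}
Let a connected open set $U$ meet a flat cabin.
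\begin{enumerate}[label=(\alph*)]
\item Let $X$ be stationary or periodic. Suppose that on $U$ the source
obeys the NEC, or is dust, or more generally is a perfect fluid with
one of the following properties: $p=w\mu$ for a smooth $w\ge-1$;
$\mu+p\le0$; $v=0$. Then $X\equiv0$ on $U$. For stationary $X$ this
holds for every perfect fluid.
\item Let $U$ be bounded, and let the bound \eqref{bound} hold on
$[0,T]$ together with the NEC or one of Cases 1--4. Then
$m(K)\le CT^{-\alpha}$. In particular, if $\int_K|X|^2\ge m_0>0$ at all
times, then $T\le(C/m_0)^{1/\alpha}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $B$ inside the cabin, so that $m(B)=0$. This gives (b). For (a),
let $T$ be a period and exhaust $U$ by relatively compact connected
open sets containing $B$. On each of them the required bounds hold by
smoothness, and $\varepsilon=0$.
\end{proof}

In (a), $U$ may be an arbitrarily small ball around a point of the
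inner wall. So a stationary bubble violates the NEC, and fails to have
a perfect fluid source, in every neighborhood of every such point. Its
mass and its behavior at infinity play no role. In (b), $K$ may lie
outside the wall, where $|X|$ is the speed of the cabin relative to its
surroundings. The corollary then limits the time for which a given
speed can be maintained.

The term $T^{-1}$ cannot be omitted in general. Solve
Eq.\ \eqref{burgers} with $h=0$ and smooth nondecreasing data equal to
0 for $x\le0$ and to 1 for $x\ge1$. The solution has $\nu=0$, obeys a
bound \eqref{bound} for all $t\ge0$, and vanishes for $x\le0$ without
vanishing identically.

\subsection{Rigidity from a single passenger}

Analytic profiles, such as Alcubierre's original one, have no exactly
flat cabin. Under the NEC, one point can take its place. If $X(t,0)=0$,
the line $x=0$ is the worldline of an Eulerian observer who travels
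with the bubble.

\begin{theorem}\label{thm3}
Let $U$ be $\mathbb R^3$ or a ball centered at the origin. Let $X$ be
stationary or periodic on $U$, with $X(t,0)=0$, and assume the NEC.
Then along $x=0$
\begin{equation}
G_{ab}=-3H^2g_{ab},\qquad H=\theta/3=\text{constant}.
\label{core}
\end{equation}
If $H=0$, then $X$ is a rigid rotation on each slice and the spacetime
is flat throughout $\mathbb R\times U$.
\end{theorem}

\begin{proof}
At the origin, Eqs.\ \eqref{traces} and \eqref{nec} give
$0\le\tr N=-2\partial_t\theta-3|\Sigma|^2$. Integration over a period
$T$ shows that $\Sigma=0$, $\tr N=0$ and $\theta$ is constant. The NEC
says that $N(e,e)\ge2|J\cdot e|$, so $N=0$ and $J=0$ there. With
Eq.\ \eqref{traces}, this proves Eq.\ \eqref{core}.

Let $H=0$. Using Eq.\ \eqref{rigid}, pass to the frame rotating with
angular velocity $\frac12\omega(t,0)$. Now $X$ and $\nabla X$ vanish at
the origin at all times. The new shift is periodic up to a rotation, so
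the integrals of $\theta$, $|X|^2$ and $|\omega|^2$ over centered
spheres are still periodic. In particular, $\partial_t\theta$ has zero
average over $[0,T]\times\{|x|=r\}$.

We first show that $X$ vanishes to infinite order at the origin.
Otherwise $X=W+O(r^{\ell+1})$ uniformly on $[0,T]$, where $W(t,\cdot)$
is a homogeneous polynomial field of degree $\ell\ge2$ which is nonzero
for some $t$. By Eq.\ \eqref{traces}, the average of $\tr N$ over
$[0,T]\times\{|x|=r\}$ is $O(r^{2\ell-2})$. By Eq.\ \eqref{nec}, so is
that of $|J|$. Hence the Taylor term of $J$ of degree $\ell-2$
vanishes. The field $\varpi=\curl W$ thus has zero curl and zero
divergence, so it is the gradient of a homogeneous harmonic polynomial
$\Phi$ of degree $\ell$.

Let $\oint$ and $\|\cdot\|$ denote the integral and the $L^2$ norm on
the unit sphere. A homogeneous polynomial field $V$ of degree $j$
satisfies $\oint\dv V=(j+2)\oint V_n$. Using also
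$\dv(W\times\varpi)=|\varpi|^2$, we find
\begin{align*}
\oint\partial_i\partial_j(W_iW_j)
&=(2\ell+1)\big((2\ell+3)\|W_n\|^2-\|W\|^2\big),\\
\oint\Delta|W|^2&=2\ell(2\ell+1)\|W\|^2,\\
\|\varpi\|^2&=(2\ell+1)\oint n\cdot(W\times\varpi)
\le(2\ell+1)\|W_\perp\|\,\|\varpi_\perp\|.
\end{align*}
Now $\|\varpi_\perp\|^2=\ell(\ell+1)\|\Phi\|^2$ and
$\|\varpi\|^2=\ell(2\ell+1)\|\Phi\|^2$. The last line therefore gives
$\|\varpi\|^2\le(2\ell+1)(\ell+1)\|W_\perp\|^2$. Since
$X\cdot J=O(r^{2\ell-1})$, Eq.\ \eqref{dtr} shows that the coefficient
of $r^{2\ell-2}$ in the average of $4\pi\tr N$ is the time average of
\begin{multline*}
-(2\ell+1)\Big(2(\ell-1)\|W_n\|^2+(4\ell+1)\|W_\perp\|^2\Big)
+\tfrac52\|\varpi\|^2\\
\le-(2\ell+1)(\ell-1)\Big(2\|W_n\|^2+\tfrac32\|W_\perp\|^2\Big).
\end{multline*}
This average is negative, which contradicts the NEC.

Next we use Eq.\ \eqref{local} in Case 0, centered at the origin. The
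only time derivative in its proof is $-2\partial_t\theta$. This
contributes nothing because $\psi$ is radial, so we may put
$\varepsilon=0$. Let $\rho\to0$ at fixed $\tau$. The contribution of
the inner shell to $\mathcal E$ tends to zero, since $X$ vanishes to
infinite order. What remains is $m(B_{2d})\le C_d\tau^2(2/3)^\tau$.
Letting $\tau\to\infty$, we get $X=0$ on $B_{2d}$ for one period, and
hence for all time.

On any smaller concentric ball of $U$, the bound \eqref{bound} holds
uniformly in time. Apply Corollary \ref{cor}(b) on $[0,jT]$ with $K$ a
centered closed ball. The value of $m(K)$ does not depend on the
integer $j$, so it is zero. Thus $X\equiv0$ in the rotating frame.
\end{proof}

The alternative $H\neq0$ does occur. The shift
\begin{equation}
X=Hx\,(1+r^2/L^2)^{-3/4}
\end{equation}
gives Bardeen's metric \cite{Bar}. Its density
$\mu=(3H^2/8\pi)(1+r^2/L^2)^{-5/2}$ is positive and decreasing, and its
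principal pressures are $-\mu$ and $-\mu-r\mu'/2$. It is therefore
stationary and nonflat, obeys the NEC, and has $X\to0$ at infinity.

\subsection{Sources with a rest frame}

An energy-momentum tensor of Hawking--Ellis type I, II or III has real
eigenvalues \cite{HE}. These types include all anisotropic fluids and
elastic media without heat flux, with any velocity and any sign of the
energy. For them the Ricci tensor also has real eigenvalues, so
\begin{equation}
R_{ab}R^{ab}=R_{00}^2-2|J|^2+R_{ij}R_{ij}\ge0.
\label{real}
\end{equation}
Where this inequality fails, the source is of type IV and has no rest
frame.

We use two classical results on smooth vector-valued functions on a
connected open set, with $C$ locally bounded. In the complex plane, a
solution of $|\partial_{\bar\zeta}F|\le C|F|$ that vanishes to infinite
order at a point vanishes identically \cite{Car,FHS}. In $\mathbb R^3$,
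a solution of $|\Delta Y|\le C(|Y|+|\nabla Y|)$ that vanishes on an
open set vanishes identically \cite{Aro}.

\begin{theorem}\label{thm4}
Consider a rigid bubble $X=v_s(t)Y(x)$ on $\mathbb R^3$, at any time
when $v_s\ne0$.
\begin{enumerate}[label=(\alph*)]
\item Let $Y=(f-1)e_1$, where $f$ has a local maximum of value 1 at the
origin and is not identically 1 on the plane $x=0$. Then
$R_{ab}R^{ab}<0$ at some point of that plane.
\item Let $\dv Y=0$, and let the bubble have a flat cabin. Then every
neighborhood of every point of the inner wall contains points with
$R_{ab}R^{ab}<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\partial_t\Theta=(\dot v_s/v_s)\Theta$, Eqs.\ \eqref{r00} and
\eqref{rij} bound $R_{00}$ and $R_{ij}$ locally by
$C(|Y|+|\nabla Y|)$. Wherever Eq.\ \eqref{real} holds, it follows that
\begin{equation}
|\Delta Y-\nabla\dv Y|\le C(|Y|+|\nabla Y|).
\label{uc}
\end{equation}
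In (b), suppose that this holds on a ball around a point of the inner
wall. Then $Y$ vanishes on that ball, which is a contradiction.

In (a), suppose that it holds on the plane $x=0$. Put $\varphi=1-f$,
$\zeta=y+iz$ and
$F=(\varphi,\partial_x\varphi,\partial_\zeta\varphi)$. The left side of
Eq.\ \eqref{uc} controls $\partial_A\partial_x\varphi$ and
$\partial_A\partial_A\varphi=4\partial_{\bar\zeta}\partial_\zeta\varphi$.
Hence $|\partial_{\bar\zeta}F|\le C|F|$ on the plane. As $F(0)=0$ and
$F\not\equiv0$, there is a first nonzero Taylor term, of degree
$j\ge1$. The inequality forces this term to be holomorphic, that is, of
the form $(c_1,c_2,c_3)\zeta^j$. The first two components of $F$ are
real, so $c_1=c_2=0$ and $c_3\ne0$. Then
\[
\varphi=\frac{2}{j+1}\,\mathrm{Re}\big(c_3\zeta^{j+1}\big)
+O(|\zeta|^{j+2})
\]
takes both signs near the origin. This contradicts the local maximum
of $f$.
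\end{proof}

Theorem \ref{thm4} does not extend to all shifts. Irrotational drives
have $J=0$ and are of type I everywhere \cite{Rod}, although
Theorems \ref{thm2} and \ref{thm3} still apply to them.
Table \ref{tab} collects the results.

\begin{table}[ht]
\begin{tabular}{|m{5.2cm}|m{4.3cm}|m{4.8cm}|}
\hline
Geometry & Source & Result\\ \hline
Alcubierre, any $\beta$ & any perfect fluid &
flat, Burgers equation\\ \hline
Nat\'ario, flat cabin, stationary & NEC, or any perfect fluid &
$X\equiv0$\\ \hline
Nat\'ario, flat cabin, periodic & NEC, or Cases 1, 2, 4 &
$X\equiv0$\\ \hline
Nat\'ario, flat cabin, bound \eqref{bound} & NEC, or Cases 1, 2, 4 &
$m(K)\le CT^{-\alpha}$\\ \hline
Nat\'ario, stationary or periodic, $X(t,0)=0$ & NEC &
flat, or de Sitter core\\ \hline
Rigid bubbles of Theorem \ref{thm4} & types I, II, III &
impossible\\ \hline
\end{tabular}
\caption{Sources and their consequences. No spatial symmetry or
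condition at infinity is assumed.}
\label{tab}
\end{table}

\section{Conclusions}

The return to vacuum found in Ref.\ \cite{SAR20} does not depend on the
absence of pressure or of tilt. For the Alcubierre metric it holds for
every perfect fluid, and rigid bubbles require matter without a rest
frame. With three shift components, nonflat fluid solutions exist.
However, neither dust nor matter obeying the NEC can sustain a
stationary or periodic bubble around a flat cabin, and under uniform
spatial bounds such matter can only produce bubbles that disperse. The
obstruction lies at the inner wall, so no change of the exterior,
including the addition of positive mass, removes it.

These results assume smooth fields, unit lapse and flat slices. They
say nothing about thin shells or more general metrics, and the
spherical obstruction is known to depend on the restriction on the
lapse \cite{BAV26}. The exponent $\alpha$ has not been optimized. For
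time-dependent Nat\'ario shifts, we have not excluded tilted perfect
fluids in which $\mu+p$ changes sign and which fall outside Case 1. We
also do not know whether Theorem \ref{thm4} holds for bubbles whose
shape changes with time.

\section*{Appendix I: A weighted inequality for the curl}

The following estimate is a standard Carleman inequality for the Dirac
operator; see Ref.\ \cite{Jer} for the general theory. We include the
short proof.

\begin{lemma}\label{carleman}
Let $\tau$ be an even integer and let $V$ be a smooth real vector field
with compact support in $\mathbb R^3\setminus\{0\}$. Then
\begin{equation}
\int r^{-\tau}|V|^2\,d^3x\le
4\int r^{2-\tau}\big(|\dv V|^2+|\curl V|^2\big)\,d^3x.
\label{carl}
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ denote the Pauli matrices, and give $2\times2$ matrices
the norm $|F|^2=\frac12\tr F^\dagger F$. With the angular momentum
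operator $L=-i\,x\times\nabla$,
\[
(\sigma\cdot\nabla)(\sigma\cdot V)=\dv V+i\,\sigma\cdot\curl V,\qquad
(\sigma\cdot x)(\sigma\cdot\nabla)=r\partial_r-\sigma\cdot L.
\]
The spin-orbit operator $\sigma\cdot L$ is self-adjoint on the sphere.
On harmonics of degree $\ell$ its eigenvalues lie in
$\{\ell,-\ell-1\}$. Hence the spectrum of
$\Gamma=\frac12(\tau-3)-\sigma\cdot L$ lies in $\mathbb Z+\frac12$.

Put $s=\ln r$ and $F=r^{(3-\tau)/2}\,\sigma\cdot V$. In the norm of
$L^2(\mathbb R\times S^2)$, the left side of Eq.\ \eqref{carl} is
$\|F\|^2$. The integral on the right is
\[
\|\partial_sF+\Gamma F\|^2=\|\partial_sF\|^2+\|\Gamma F\|^2
\ge\tfrac14\|F\|^2,
\]
because the cross term is a total derivative in $s$.
\end{proof}

\end{document}
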